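\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\MC}{\mathsf{MC}}

\title{Exact asymptotics of smoothed Wasserstein distances\\ as the noise vanishes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a factor $1+o(1)$, how much the Wasserstein-$2$ distance between two finitely supported measures on $\RR^d$ decreases when both are convolved with a Gaussian of small variance $\sigma^2$. If the optimal plan is unique and a perfect matching, and the measures are not translates of each other, the decrease is asymptotic to $C\sigma^3\exp(-\rho^2/2\sigma^2)$. Here $\rho$ is the largest radius by which the matching can be thickened while staying cyclically monotone. The power $3$ is the same in every dimension and for every configuration. The constant $C>0$ is given by a partial transport problem, which we solve when a single cycle is critical. Earlier bounds of Ding and Niles-Weed left the exponential order undetermined. When there is no unique perfect matching, we find the coefficients of $\sigma$ and $\sigma^2$. The formula for the exponent extends to all compactly supported measures, and the formula for the linear term to all measures with finite second moments.
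\end{abstract}

\section{Introduction: smoothed optimal transport}

Optimal transport is a common way to compare distributions in statistics and machine learning. Its basic quantity is
\[
W_2^2(\mu,\nu)=\min_{\pi\in\Pi(\mu,\nu)}\int\|x-y\|^2\,d\pi(x,y),
\]
the minimum being over couplings of $\mu$ and $\nu$. Empirical measures converge slowly in this distance when the dimension is large~\cite{Dud69,FG15}. One remedy, proposed by Goldfeld and Greenewald~\cite{GG20}, is to convolve both measures with $\sN_\sigma=\sN(0,\sigma^2I_d)$ before comparing them. For compactly supported measures this restores the parametric rate~\cite{GGNP20}. It also introduces a bias
\[
\Delta(\sigma):=W_2^2(\mu,\nu)-W_2^2(\mu*\sN_\sigma,\nu*\sN_\sigma).
\]
Adding the same noise to both sides of an optimal coupling shows that $\Delta\ge0$, and the triangle inequality gives $\Delta=O(\sigma)$. For $\mu\ne\nu$ the gap between the unsquared distances is $(1+o(1))\Delta(\sigma)/(2W_2(\mu,\nu))$, so it suffices to study $\Delta$.

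Ding and Niles-Weed~\cite{DN22} found a dichotomy for finitely supported measures. If the optimal plan is unique and is a perfect matching $\Gamma$, then $\Delta$ is exponentially small in $1/\sigma^2$. Otherwise it has order $\sigma$. Their main theorem bounds the gap in the first case by a multiple of $\sqrt{R\sigma}\,\ee^{-R^2/4\sigma^2}$, where $R=R(\Gamma)$ is a robustness radius, and their construction for the lower bound gives $\ee^{-(R^2+o(1))/2\sigma^2}$. These estimates do not identify the exponential order of $\Delta$.

This paper gives an asymptotic equivalent of $\Delta$ for every pair of finitely supported measures. Translates have $\Delta\equiv0$. For any other unique perfect matching we prove
\begin{equation}\label{eq:intro}
\Delta(\sigma)=(1+o(1))\sqrt{\frac2\pi}\,\frac V\rho\,\sigma^3\,\ee^{-\rho^2/2\sigma^2},
\end{equation}
with constants $\rho,V\in(0,\infty)$ defined in Section~\ref{sec:radius}. No genericity assumption is made. The factor $\sigma^3$ arises because mass leaves the matching through caps of thickness $\sigma^2$ and width $\sigma$, at distance $\rho$ from the atoms. Such a cap has mass of order $\sigma\ee^{-\rho^2/2\sigma^2}$ in any dimension, and each unit of this mass saves a cost of order $\sigma^2$.

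The radius $\rho$ is at most $R$, and it can be smaller. Section~\ref{sec:examples} gives a three-point example in which $R>\sqrt2\rho$. There the upper bound of \cite[Theorem~3.1]{DN22} fails with $R$ as defined in that paper. Its proof remains valid at the exponential scale once $R$ is replaced by $\rho$, and then gives the exponent $\rho^2/4$. By~\eqref{eq:intro}, the true exponent is twice as large.

Other work on $\Delta$ concerns different regimes. Chen and Niles-Weed~\cite{CN20} obtain exact asymptotics as $\sigma\to\infty$. Fathi, Goldman and Tsodyks~\cite{FGT25} show, under density assumptions on one measure, that a small loss under convolution forces the measures to be close to translates. Han and Zhu~\cite{HZ26} prove that the smoothed squared distance is convex in $\sigma^2$ for log-concave measures. To our knowledge, the bounds of~\cite{DN22} were the best available for atomic measures. Table~\ref{tab} compares them with our results.

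\begin{table}[t]
\centering\small
\begin{tabular}{l|c|c|c}
\hline
Measures & From \cite{DN22} & This paper & Theorem\\
\hline\hline
Finite, unique perfect matching & exponent in $[\rho^2/4,\,R^2/2]$ & $(C+o(1))\sigma^3\ee^{-\rho^2/2\sigma^2}$ & \ref{thm:main}\\
Finite, all other cases & order $\sigma$ & $L\sigma-L'\sigma^2+o(\sigma^2)$ & \ref{thm:linear}\\
Compact support & $O(\sigma)$ & $\ee^{-(\rho^2+o(1))/2\sigma^2}$ & \ref{thm:compact}\\
Finite second moments & $O(\sigma)$ & $L\sigma+o(\sigma)$ & \ref{thm:linear}\\
\hline
\end{tabular}
\caption{Behavior of $\Delta(\sigma)$ as $\sigma\downarrow0$ when $\nu$ is not a translate of $\mu$.}
\label{tab}
\end{table}

Ding and Niles-Weed also asked for the rate for general measures. The last two rows of the table settle its two extremes: they say exactly when $\Delta$ has order $\sigma$ and, for compact supports, exactly when it is exponentially small. We do not classify the rates in between.

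\section{Cyclical monotonicity and the critical radius}\label{sec:radius}

Let $\mu,\nu$ be compactly supported, let $\pi$ be an optimal plan, and let $\Gamma$ be its support. We write the points of $\Gamma$ as $(x_i,y_i)$ and identify each point with its index $i$. A set is \emph{cyclically monotone} if $\sum_l\|a_l-b_l\|^2\le\sum_l\|a_l-b_{l+1}\|^2$ for every finite cyclic sequence $(a_l,b_l)$ of its points. The set $\Gamma$ has this property~\cite[Theorem~5.10]{Vil08}. The propositions of this section are proved in Section~\ref{sec:aux}.

\begin{definition}
For $r\ge0$ let $\Gamma_r=\{(x_i+z,y_i+z): i\in\Gamma,\ \|z\|\le r\}$. The \emph{critical radius} is
\[
\rho=\rho(\Gamma):=\sup\{r\ge0:\Gamma_r\text{ is cyclically monotone}\}.
\]
\end{definition}

The radius $R(\Gamma)$ of \cite[Definition~2.10]{DN22} is obtained by testing only sequences that use each index at most once. Hence $\rho\le R$. To compute $\rho$, set
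\begin{align*}
c_{ij}(z,z')&:=\la x_i,y_i-y_j\ra-\la y_j-y_i,z\ra-\la x_i-x_j,z'\ra+\tfrac12\|z-z'\|^2,\\
m_{ij}(r)&:=\min\{c_{ij}(z,z'):\|z\|,\|z'\|\le r\}.
\end{align*}
The function $c_{ij}$ is convex, and $m_{ij}$ is continuous and nonincreasing. Expanding the square gives
\begin{equation}\label{eq:identity}
\begin{split}
\tfrac12\|x_i+z-y_j-z'\|^2-\tfrac12\|x_i-y_i\|^2
={}&c_{ij}(z,z')+\tfrac12\big(\|y_j\|^2-\|y_i\|^2\big)\\
&+\la x_i-y_i,z\ra-\la x_j-y_j,z'\ra .
\end{split}
\end{equation}
Along a cyclic sequence $(i_l,z_l)$, all terms on the right other than $c_{ij}$ cancel.

\begin{proposition}\label{prop:equiv}
For $0\le r<\infty$, each of the following is equivalent to $r\le\rho$:
\begin{itemize}
\item[(i)] $\Gamma_r$ is cyclically monotone;
\item[(ii)] $\sum_l m_{i_li_{l+1}}(r)\ge0$ for every cycle of distinct indices;
\item[(iii)] there is a continuous $h:\Gamma\to\RR$ with $m_{ij}(r)+h_i-h_j\ge0$ for all $i,j$.
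\end{itemize}
\end{proposition}

Conditions (ii) and (iii) are the strong cyclical monotonicity and strong implementability of~\cite{DN22}, for the particular residual $m_{ij}(0)-m_{ij}(r)$. For finite $\Gamma$ they allow $\rho$ to be found by bisection and a test for negative cycles.

In the rest of this section we assume:
\begin{itemize}
\item[\bf(M)] $\mu=\sum_{i=1}^kw_i\delta(x_i)$ and $\nu=\sum_{i=1}^kw_i\delta(y_i)$, with $w_i>0$, distinct $x_i$ and distinct $y_i$. The only optimal plan is $\pi=\sum_iw_i\delta(x_i,y_i)$, and $\nu$ is not a translate of $\mu$.
\end{itemize}
An \emph{edge} is an ordered pair $e=(i,j)$ with $i\ne j$. It has two \emph{ends}: a tail $e^-$ at index $i$ and a head $e^+$ at index $j$. We put $w_{e^-}=w_i$ and $w_{e^+}=w_j$. For each edge fix a minimizer $(p_{e^-},p_{e^+})$ in the definition of $m_e(\rho)$. Since $\rho>0$ (see below), there are Lagrange multipliers $\lambda_{e^\pm}\ge0$ such that
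\begin{equation}\label{eq:kkt}
\lambda_{e^-}p_{e^-}=(y_j-y_i)-(p_{e^-}-p_{e^+}),\qquad
\lambda_{e^+}p_{e^+}=(x_i-x_j)+(p_{e^-}-p_{e^+}),
\end{equation}
and $\|p_a\|=\rho$ for every end $a$ with $\lambda_a>0$. We call such an end \emph{active}. A simple directed cycle is \emph{critical} if the numbers $m_e(\rho)$ sum to zero along it. Let $\sE$ be the set of edges that lie on a critical cycle.

\begin{proposition}\label{prop:critical}
Under {\rm(M)}, $0<\rho<\infty$, and some critical cycle has an active end. Moreover, there are $h_1,\dots,h_k$ such that the slack $s_e:=m_e(\rho)+h_i-h_j$ of $e=(i,j)$ is zero for $e\in\sE$ and positive for $e\notin\sE$.
\end{proposition}

We now define $V$. To an end $a$ attach the cone
\[
K_a=\begin{cases}
p_a^\perp&\text{if $a$ is active},\\
\{u:\la u,p_a\ra\le0\}&\text{if $a$ is inactive and }\|p_a\|=\rho,\\
\RR^d&\text{if }\|p_a\|<\rho.
\end{cases}
\]
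Group the active ends of edges in $\sE$ into \emph{sites}: two ends belong to the same site if they are both tails or both heads, are at the same index, and have the same point $p_a$. A site $S$ thus has a weight $w_S$ and a point $p_S$. A \emph{circulation} is a nonnegative function on edges whose inflow equals its outflow at every index. We write $\sN_{p^\perp}$ for the standard Gaussian measure on $p^\perp$, and $|\theta|$ for the mass of a measure $\theta$.

\begin{definition}\label{def:V}
For $e\in\sE$ let $\theta_e$ be a finite measure on $(\RR\times K_{e^-})\times(\RR\times K_{e^+})$. Denote the coordinates at an end $a$ by $(t_a,u_a)$, and the corresponding marginal by $\theta_a$. The family $\theta$ is \emph{admissible} if
\begin{itemize}
\item[(a)] the masses $|\theta_e|$ form a circulation, and
\item[(b)] $\sum_{a\in S}\theta_a\le w_S\,\ee^{-t}dt\otimes\sN_{p_S^\perp}$ for every site $S$.
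\end{itemize}
With $\ell_e:=\lambda_{e^-}t_{e^-}+\lambda_{e^+}t_{e^+}$, set
\[
F(\theta):=\sum_{e\in\sE}\int\Big(\ell_e-\tfrac12\|u_{e^-}-u_{e^+}\|^2\Big)d\theta_e,
\qquad V:=\sup_{\theta\text{ admissible}}F(\theta).
\]
\end{definition}

By (b), the positive part of the integrand is integrable, so $F(\theta)\in[-\infty,\infty)$ is well defined. When no two ends share a site, the problem reduces to a finite-dimensional one.

\begin{proposition}\label{prop:V}
Under {\rm(M)}, $0<V<\infty$. If every site consists of a single end, then
\begin{equation}\label{eq:Vfinite}
V=\sup_M\ \sum_{e\in\sE}M_e\Big[\sum_{a=e^\pm}\lambda_a\Big(1+\log\frac{w_a}{M_e}\Big)-\kappa_e\Big],
\end{equation}
where $M$ ranges over circulations on $\sE$ and terms with $M_e=0$ vanish. Writing $\phi$ for the angle between $p_{e^-}$ and $p_{e^+}$, the constants $\kappa_e$ are as follows.
\begin{itemize}
\item If both ends are active,
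\[
\kappa_e=\frac12\min_{v_-,v_+>0}\Big\{\sum_\pm\lambda_{e^\pm}(v_\pm^2-1-2\log v_\pm)+v_-^2+v_+^2-2|\cos\phi|\,v_-v_+\Big\}.
\]
\item If exactly one end $a$ is active and both points have norm $\rho$,
\[
\kappa_e=-\lambda_a\log\Big(\tfrac12+\tfrac12\big(1+\lambda_a^{-1}\sin^2\phi\big)^{-1/2}\Big).
\]
\item In all other cases, $\kappa_e=0$.
\end{itemize}
In particular, if there is only one critical cycle, then, summing over its ends and edges,
\begin{equation}\label{eq:Vcycle}
V=\Lambda\exp\Big(\frac{\sum_a\lambda_a\log w_a-\sum_e\kappa_e}{\Lambda}\Big),\qquad\Lambda=\sum_a\lambda_a .
\end{equation}
\end{proposition}

The constant $\kappa_e$ comes from a transport problem with relative entropy penalties on the marginals, of the kind studied in~\cite{LMS18}. Closed forms for such problems between nondegenerate Gaussians are known~\cite{YZ26}. Here the two Gaussians live on different hyperplanes, and we do the computation directly.

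\section{Case I: perfect matching}

Let $D$ be the sum of the diameters of the supports of $\mu$ and $\nu$. The following is our main result.

\begin{theorem}\label{thm:main}
Under {\rm(M)},
\[
\lim_{\sigma\downarrow0}\ \frac{W_2^2(\mu,\nu)-W_2^2(\mu*\sN_\sigma,\nu*\sN_\sigma)}{\sigma^3\,\ee^{-\rho^2/2\sigma^2}}=\sqrt{\frac2\pi}\,\frac V\rho\ \in(0,\infty).
\]
In addition, for every $\sigma>0$ and in every dimension,
\begin{equation}\label{eq:nonasymp}
\Delta(\sigma)\le\frac{2kD}{\rho^2}\,\sigma^3\,\ee^{-\rho^2/2\sigma^2}.
\end{equation}
\end{theorem}

The exponent can be identified without any atomic structure.

\begin{theorem}\label{thm:compact}
Let $\mu,\nu$ be compactly supported, and let $\Gamma$ be the support of any optimal plan. With $\log0=-\infty$,
\[
\lim_{\sigma\downarrow0}\ -2\sigma^2\log\Delta(\sigma)=\rho(\Gamma)^2\in[0,\infty].
\]
\end{theorem}

The proof of Theorem~\ref{thm:main} uses three lemmas. They are proved in Section~\ref{sec:aux}, as is Theorem~\ref{thm:compact}. The first writes $\Delta$ as the value of a single transport problem.

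\begin{lemma}\label{lem:reduce}
Let $\pi$ be a compactly supported optimal plan. Then $\Delta(\sigma)=-2\min\EE\,c_{IJ}(Z,Z')$, where the minimum is over couplings of two pairs $(I,Z)$ and $(J,Z')$, each with law $\pi\otimes\sN_\sigma$.
\end{lemma}

The second lets us discard a little mass from a circulation and restore its balance.

\begin{lemma}\label{lem:balance}
Let $M$ be a circulation on $k$ indices and let $0\le M'_e\le M_e$. There is a circulation $M''\le M'$ with $\sum_e(M_e-M''_e)\le k\sum_e(M_e-M'_e)$.
\end{lemma}

The third controls the cost of rearranging a Gaussian from which mass $b$ leaves in one place and enters in another. A bound of order $\sigma^2b$ would be comparable to the main term, so the logarithmic gain is essential.

\begin{lemma}\label{lem:repair}
Let $0<\eta<1$, and let $g^-,g^+:\RR^d\to[0,1-\eta]$ be measurable with $\int g^\pm d\sN_\sigma=b>0$. The measures $(1-g^-)\sN_\sigma$ and $(1-g^+)\sN_\sigma$ have a coupling $\gamma$ with
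\[
\int\|z-z'\|^2d\gamma\le\frac{20\,\sigma^2b}{\eta\log(1/b)}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Implicit constants do not depend on $\sigma$. Put
\[
\eps:=\frac{\sigma}{\rho\sqrt{2\pi}}\,\ee^{-\rho^2/2\sigma^2}.
\]
By Proposition~\ref{prop:V}, the first claim amounts to $\Delta(\sigma)/(2\sigma^2\eps)\to V$.

\medskip\noindent\emph{Step 1: rescaling.}
For an edge $e=(i,j)$, write $(z_{e^-},z_{e^+})=(z,z')$. At each end set
\[
U_a=\frac{z_a-p_a}{\sigma},\qquad t_a=\frac{\la p_a,z_a-p_a\ra}{\sigma^2},
\]
and define $\ell_e$ from these $t_a$ as in Definition~\ref{def:V}. By~\eqref{eq:kkt}, the gradient of $c_e$ at $(p_{e^-},p_{e^+})$ is $-(\lambda_{e^-}p_{e^-},\lambda_{e^+}p_{e^+})$. Since $c_e$ is quadratic,
\[
c_e(z,z')+h_i-h_j=s_e-\sigma^2\ell_e+\tfrac{\sigma^2}2\|U_{e^-}-U_{e^+}\|^2 .
\]
Given a coupling as in Lemma~\ref{lem:reduce}, let $\eps\gamma_{ij}$ be the law of $(Z,Z')$ restricted to the event $\{I=i,J=j\}$. The indices $I$ and $J$ have the same law. Hence the masses $|\gamma_e|$ form a circulation, and $\EE[h_I-h_J]=0$. It follows that
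\begin{equation}\label{eq:exact}
\frac{\Delta(\sigma)}{2\sigma^2\eps}=\max_\gamma\Big\{\sum_e\int\Big(\ell_e-\tfrac12\|U_{e^-}-U_{e^+}\|^2-\frac{s_e}{\sigma^2}\Big)d\gamma_e-\sum_i\int\frac{\|z-z'\|^2}{2\sigma^2}\,d\gamma_{ii}\Big\}.
\end{equation}

Suppose $\|p_a\|=\rho$, and let $u$ be the projection of $U_a$ onto $p_a^\perp$. The component of $z_a$ along $p_a$ equals $\rho+\sigma^2t_a/\rho$. The map $z_a\mapsto(t_a,u)$ is therefore a bijection onto $\RR\times p_a^\perp$ that carries $\sN_\sigma$ to
\begin{equation}\label{eq:gauss}
\eps\,\ee^{-t-\sigma^2t^2/2\rho^2}\,dt\otimes\sN_{p_a^\perp}.
\end{equation}
In particular, the distribution of $t_a$ under $\gamma_e$ is at most $w_a\ee^{-t}dt$. For any measure $\gamma'\le\gamma_e$, this gives
\begin{equation}\label{eq:tail}
\int(t_a)_+\,d\gamma'\le\int_0^\infty\min\{|\gamma'|,w_a\ee^{-t}\}\,dt\le\min\{w_a,\,2|\gamma'|^{1/2}\}.
\end{equation}

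\medskip\noindent\emph{Step 2: a priori bounds.}
Let $\gamma$ attain the maximum in~\eqref{eq:exact}. Moving the negative terms to the left and using~\eqref{eq:tail}, we get
\begin{equation}\label{eq:apriori}
\frac{\Delta(\sigma)}{2\sigma^2\eps}+\sum_e\int\Big(\sum_{a=e^\pm}\lambda_a(t_a)_-+\tfrac12\|U_{e^-}-U_{e^+}\|^2+\frac{s_e}{\sigma^2}\Big)d\gamma_e\le\sum_a\lambda_aw_a .
\end{equation}
Take the inner products of the equations~\eqref{eq:kkt} with $p_{e^-}$ and $p_{e^+}$ respectively, and add. This gives $(\lambda_{e^-}+\lambda_{e^+})\rho^2\le D\rho$. The right side of~\eqref{eq:apriori} is thus at most $\sum_{i\ne j}(w_i+w_j)D/\rho\le2kD/\rho$, which proves~\eqref{eq:nonasymp}.

All terms on the left of~\eqref{eq:apriori} are nonnegative, and $s_e>0$ off $\sE$. Therefore
\begin{equation}\label{eq:bounds}
\sum_{e\notin\sE}|\gamma_e|=O(\sigma^2),\qquad
\int\|U_{e^-}-U_{e^+}\|^2d\gamma_e=O(1),\qquad
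\int|t_a|\,d\gamma_e=O(1)\ \text{ for active }a=e^\pm.
\end{equation}
If $e$ has an active end $a$, then also $|\gamma_e|\le\gamma_e(t_a\ge-1)+\int|t_a|\,d\gamma_e=O(1)$.

\medskip\noindent\emph{Step 3: the upper bound.}
We turn the optimal $\gamma$ into an admissible family. Call a pair $(z,z')$ \emph{bad} for the edge $e$ in any of the following cases: $e\notin\sE$; $|t_a|>\sigma^{-1/2}$ at an active end of $e$; or $t_a>\sigma^{-1/2}$ at an inactive end of $e$ with $\|p_a\|=\rho$. By~\eqref{eq:bounds}, Markov's inequality and~\eqref{eq:gauss}, the total bad mass is $O(\sigma^{1/2})$.

Remove the bad pairs, and multiply what remains on each edge by the factor in $[0,1]$ given by Lemma~\ref{lem:balance}. We obtain measures $\hat\gamma_e\le\gamma_e$ that charge no bad pair, whose masses form a circulation on $\sE$, and which satisfy $\sum_e|\gamma_e-\hat\gamma_e|=O(\sigma^{1/2})$. By~\eqref{eq:tail}, the removed mass contributes at most $O(\sigma^{1/4})$ to~\eqref{eq:exact}. Thus
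\begin{equation}\label{eq:trimmed}
\frac{\Delta(\sigma)}{2\sigma^2\eps}\le\sum_{e\in\sE}\int\Big(\ell_e-\tfrac12\|U_{e^-}-U_{e^+}\|^2\Big)d\hat\gamma_e+O(\sigma^{1/4}).
\end{equation}

If $e\in\sE$ has no active end, set $u_{e^-}=u_{e^+}=0$. Otherwise, at both ends let $u_a$ be the point of $K_a$ nearest to $U_a$. Since $\la U_a,p_a\ra=\sigma t_a$, in the second case $\|u_a-U_a\|\le\sigma^{1/2}/\rho$ holds $\hat\gamma_e$-almost everywhere, and $|\hat\gamma_e|=O(1)$. In both cases, using~\eqref{eq:bounds} and Minkowski's inequality in the second,
\[
\int\|u_{e^-}-u_{e^+}\|^2d\hat\gamma_e\le\int\|U_{e^-}-U_{e^+}\|^2d\hat\gamma_e+O(\sigma^{1/2}).
\]
Let $\theta_e$ be the distribution of $(t_{e^-},u_{e^-},t_{e^+},u_{e^+})$ under $\hat\gamma_e$. Condition (a) holds by construction. The ends in a site $S$ use the same map $z_a\mapsto(t_a,u_a)$, and their $z_a$-marginals sum to at most $w_S\sN_\sigma/\eps$. So (b) follows from~\eqref{eq:gauss}. Now~\eqref{eq:trimmed} gives
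\[
\frac{\Delta(\sigma)}{2\sigma^2\eps}\le F(\theta)+O(\sigma^{1/4})\le V+O(\sigma^{1/4}).
\]

\medskip\noindent\emph{Step 4: the lower bound.}
Take an admissible $\theta$ with $F(\theta)>-\infty$, so that the integrands in $F$ are integrable. Restrict each $\theta_e$ to a large ball and rebalance by Lemma~\ref{lem:balance}. As the ball grows, the rebalancing factors tend to $1$ on all edges of positive mass, and the value of $F$ converges to $F(\theta)$. We may also multiply the family by a constant slightly less than $1$. It therefore suffices to show that $\liminf\Delta(\sigma)/(2\sigma^2\eps)\ge F(\theta)$ when $\theta$ is compactly supported and satisfies (b) with $(1-3\eta)w_S$ in place of $w_S$, for some $\eta\in(0,1/3)$. Constants may now depend on $\theta$ and $\eta$.

Let $\zeta_a$ be independent and uniform on the unit ball, and put
\[
z_a=\begin{cases}
p_a+\sigma^2t_a\,p_a/\rho^2+\sigma u_a&\text{if $a$ is active},\\
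(1-\sigma^{3/2})p_a+\sigma u_a+\sigma^2\zeta_a&\text{if $a$ is inactive}.
\end{cases}
\]
For $e\in\sE$ let $\gamma_e$ be the distribution of $(z_{e^-},z_{e^+})$ obtained in this way from $\theta_e$. For other edges let $\gamma_e=0$. We check that the measures $\eps\gamma_e$ do not use more mass than is available.

At an active end we have inverted the map in~\eqref{eq:gauss}. The ends in a site $S$ therefore use at most $(1-3\eta)\ee^{O(\sigma^2)}w_S\sN_\sigma$, all within distance $O(\sigma)$ of $p_S$. For small $\sigma$, distinct sites of tails at the same index use disjoint regions, and so do distinct sites of heads.

At an inactive end, the marginal of $\eps\gamma_e$ has Lebesgue density $O(\eps\sigma^{-2d})$. Either $\|p_a\|<\rho$ or $\la u_a,p_a\ra\le0$, so for small $\sigma$ this marginal is supported in $\{\|z\|^2\le\rho^2(1-\sigma^{3/2})\}$. On that set the density of $\sN_\sigma$ is at least
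\[
(2\pi\sigma^2)^{-d/2}\,\ee^{-\rho^2/2\sigma^2}\,\ee^{\rho^2/(2\sqrt\sigma)}.
\]
The marginal is thus at most $o(1)\,\sN_\sigma$.

Consequently, for small $\sigma$, the marginals of the measures $\eps\gamma_e$ at the tails at index $i$ sum to $g_i^-w_i\sN_\sigma$, and those at the heads at index $i$ sum to $g_i^+w_i\sN_\sigma$, with $0\le g_i^\pm\le1-\eta$. By (a), $\int g_i^-d\sN_\sigma=\int g_i^+d\sN_\sigma=b_i\eps$ for a constant $b_i$. Let $\eps\gamma_{ii}$ be $w_i$ times the coupling of Lemma~\ref{lem:repair}, or $w_i$ times the identity coupling if $b_i=0$. This completes $\gamma$ to a competitor in~\eqref{eq:exact}. Its diagonal terms are $O(1/\log(1/\eps))=O(\sigma^2)$.

Finally, $s_e=0$ on $\sE$, the coordinates $t_a$ at active ends are those of $\theta$, and $U_a=u_a+O(\sigma^{1/2})$ uniformly at all ends. Hence $\Delta(\sigma)/(2\sigma^2\eps)\ge F(\theta)-O(\sigma^{1/2})$, as required.
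\end{proof}

\section{Case II: no perfect matching}

For the remaining finitely supported pairs, \cite[Theorem~4.1]{DN22} shows that $\Delta$ has order $\sigma$. We identify the coefficient, assuming only finite second moments. Let $\sC$ be the set of laws of $(X,G,Y,G')$ with $(X,G)\sim\mu\otimes\sN_1$ and $(Y,G')\sim\nu\otimes\sN_1$. On $\sC$ define
\[
A=\EE\|X-Y\|^2-W_2^2(\mu,\nu),\qquad B=2\,\EE[\la Y,G\ra+\la X,G'\ra],\qquad Q=\EE\|G-G'\|^2,
\]
and put $L=\max\{B:A=0\}$ and $L'=\min\{Q:A=0,\ B=L\}$. Since the marginals are fixed and have finite second moments, $\sC$ is weakly compact and $A,B,Q$ are continuous on it. Both extrema are therefore attained. Let $\MC(\alpha)$ be the maximum of $\EE\la Y,G\ra$ over couplings of $Y\sim\alpha$ and $G\sim\sN_1$.

\begin{theorem}\label{thm:linear}
If $\mu$ and $\nu$ have finite second moments, then $\Delta(\sigma)=L\sigma+o(\sigma)$. The coefficient $L$ vanishes if and only if the optimal plan is unique and, under it, each of $X$ and $Y$ is almost surely a function of the other. If the supports are finite, then
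\[
\Delta(\sigma)=L\sigma-L'\sigma^2+o(\sigma^2),
\]
and $L$ is the maximum over optimal plans $\pi$ of
\[
\Psi(\pi):=2\sum_x\mu(x)\,\MC\big(\pi(\cdot\mid X=x)\big)+2\sum_y\nu(y)\,\MC\big(\pi(\cdot\mid Y=y)\big).
\]
\end{theorem}

The first-order term comes from the usual envelope argument for directional derivatives of $W_2^2$; see, for example,~\cite{CSS21}. The criterion for $L=0$ is a two-sided analogue of the differentiability criterion of Alfonsi and Jourdain~\cite{AJ18}.

\begin{proof}
By gluing, every coupling of the smoothed measures is the law of $(X+\sigma G,Y+\sigma G')$ for some element of $\sC$. Hence
\[
\Delta(\sigma)=\max_{\sC}\,(-A+\sigma B-\sigma^2Q)\ge L\sigma-L'\sigma^2 .
\]
Let $A_\sigma,B_\sigma,Q_\sigma$ be the values at a maximizer. As $A,Q\ge0$ and $B$ is bounded, we get $A_\sigma=O(\sigma)$ and $B_\sigma\ge L-L'\sigma$. Every limit point of maximizers as $\sigma\downarrow0$ thus has $A=0$ and $B=L$. It follows that $B_\sigma\to L$ and $\liminf Q_\sigma\ge L'$. Since $\Delta\le\sigma B_\sigma$, we obtain $\Delta/\sigma\to L$.

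If $Y$ is a function of $X$ and $X$ is a function of $Y$, then $B=0$ by independence. Conversely, suppose that under some optimal plan a coordinate of $Y$, say $Y_1$, is not a function of $X$. Take $(X,G)\sim\mu\otimes\sN_1$. Given $X$, realize the conditional law of $Y_1$ as a nondecreasing function of $G_1$. Draw the other coordinates of $Y$ from their conditional law given $(X,Y_1)$, using independent randomness, and take $G'$ independent of everything else. Then $A=0$ and $B=2\EE[Y_1G_1]>0$, because the nondecreasing function is nonconstant with positive probability. The same argument applies with $X$ and $Y$ exchanged. So if $L=0$, every optimal plan is deterministic in both directions. This forces uniqueness, since the average of two different deterministic plans is not deterministic.

Now let the supports be finite. If $(X,Y)$ has law $\pi$, conditioning on $X$ and on $Y$ gives $B\le\Psi(\pi)$. Equality is attained by using the optimal couplings in the definition of $\MC$, with $G$ and $G'$ conditionally independent given $(X,Y)$. This proves the formula for $L$.

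For laws $\alpha,\beta$ on a fixed finite set, a maximal coupling and H\"older's inequality give $|\MC(\alpha)-\MC(\beta)|\le C\|\alpha-\beta\|_1^{3/4}$. Write $\pi$ as a convex combination of vertices of the polytope $\Pi(\mu,\nu)$. The nonoptimal vertices have total weight $O(A)$, so $\pi$ is within $O(A)$ of an optimal plan. Hence $B\le L+C'A^{3/4}$ on $\sC$, and
\[
\Delta(\sigma)\le L\sigma-\sigma^2Q_\sigma+\sup_{A\ge0}\,(C'\sigma A^{3/4}-A)=L\sigma-\sigma^2Q_\sigma+O(\sigma^4).
\]
Together with $\liminf Q_\sigma\ge L'$, this gives the second-order term.
\end{proof}

\section{Worked examples}\label{sec:examples}

In the first two examples $k=2$, $x_1=-x_2$ and $y_1=-y_2$. There is one cycle, and $c_{21}(z,z')=c_{12}(-z,-z')$. If two points of norm $r$ satisfy~\eqref{eq:kkt} with nonnegative multipliers, not both zero, and $c_{12}$ vanishes at this pair, then $\rho=r$. Indeed, $m_{12}(r)=0$ by convexity, and $m_{12}$ is negative beyond $r$ because the gradient of $c_{12}$ at the pair is nonzero.

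\paragraph{Two atoms on the line.}
Let $x_2=x$ and $y_2=y$ with $0<x<y$. For $e=(1,2)$ we may take $p_{e^-}=x$ and $p_{e^+}=-x$, with $\lambda_{e^-}=2(y-x)/x$ and $\lambda_{e^+}=0$. Then $\rho=x$ and $\kappa_e=0$. Formula~\eqref{eq:Vcycle} gives
\[
\Delta(\sigma)\sim4\sqrt{\frac{2w_1w_2}{\pi}}\ \frac{y-x}{x^2}\ \sigma^3\ee^{-x^2/2\sigma^2}.
\]
Here $R=\rho$, and the bound of~\cite{DN22} has order $\sigma^{1/2}\ee^{-x^2/4\sigma^2}$.

\paragraph{Two atoms in the plane.}
Let $x_2=(2\sqrt3,-1)$, $y_2=(2\sqrt3,1)$ and $w_1=w_2=1/2$. For $e=(1,2)$, the points $p_{e^-}=(\sqrt3,1)$ and $p_{e^+}=(-\sqrt3,1)$ satisfy~\eqref{eq:kkt} with both multipliers equal to $2$, and $c_{12}=22-14-14+6=0$ there. So $\rho=2$, $\Lambda=8$ and $|\cos\phi|=1/2$. The minimum defining $\kappa_e$ is attained at $v_\pm^2=4/5$ and equals $2\log(5/4)$. Thus $V=8/\sqrt5$ and
\[
\Delta(\sigma)\sim\sqrt{\frac{32}{5\pi}}\ \sigma^3\ee^{-2/\sigma^2}.
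\]

\paragraph{A triangle with $\rho<R$.}
For $j\in\mathbb Z/3\mathbb Z$, let $x_j$ and $y_j$ be the unit vectors in the plane at angles $2\pi j/3$ and $2\pi j/3+\alpha$. Use equal weights, and let $\alpha\uparrow\pi/3$. Then
\[
m_{j,j-1}(0)=\cos\alpha-\cos(\alpha-2\pi/3)=:\tau\downarrow0,\qquad m_{j,j+1}(0)\to3/2 .
\]
All cycle sums at $r=0$ are positive, so (M) holds. At small radii only the cycle $j\to j-1$ can have a negative sum. Both triangles have side $\sqrt3$, so $m_{j,j-1}(r)=\tau-2\sqrt3\,r+O(r^2)$ and $\rho\sim\tau/(2\sqrt3)$.

In the definition of $R$, each index has a single perturbation $z_j$, and
\[
\sum_jc_{j,j-1}(z_j,z_{j-1})\ge3\tau-\sum_j\la y_{j-1}-y_j+x_{j+1}-x_j,\ z_j\ra .
\]
For $j=0$, the vector paired with $z_j$ tends to $(0,-\sqrt3)+(-3/2,\sqrt3/2)$, which has norm $\sqrt3$. The other two vectors are rotations of it. Hence $R\ge(1-o(1))\tau/\sqrt3=(2-o(1))\rho$.

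For $\alpha$ close to $\pi/3$ we therefore have $R^2/4>\rho^2/2$, and by Theorem~\ref{thm:main} the gap is not $O(\ee^{-R^2/4\sigma^2})$. The step of~\cite{DN22} that needs $\rho$ in place of $R$ is in the proof of its Lemma~3.4, which takes $\Gamma_R$ to be cyclically monotone.

\section{Auxiliary proofs}\label{sec:aux}

\begin{proof}[Proof of Proposition~\ref{prop:equiv}]
By~\eqref{eq:identity}, condition (i) says that $\sum_lc_{i_li_{l+1}}(z_l,z_{l+1})\ge0$ for all cyclic sequences with $\|z_l\|\le r$, repeated indices being allowed. Thus (iii) implies (i).

(i) implies (ii). Given a cycle, choose a minimizing pair for each of its edges. At each index $i$, the incoming edge ends at some $z'$ and the outgoing edge starts at some $z$. Join $z'$ to $z$ by $N$ equal steps, all at index $i$. The intermediate points lie in the ball of radius $r$, and the $c_{ii}$-costs of the steps add up to $\|z-z'\|^2/2N$. Apply (i) and let $N\to\infty$.

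(ii) implies (iii). We use the construction of Rockafellar~\cite{Roc66} and Rochet~\cite{Roc87}. Fix $i_0$, and let $h_j$ be the infimum of $\sum_l m_{i_li_{l+1}}(r)$ over finite walks from $i_0$ to $j$. Closed walks split into cycles of distinct indices, so $h_j\ge-m_{ji_0}(r)>-\infty$. Extending a walk by one step gives $h_j-h_i\le m_{ij}(r)\le\la x_i,y_i-y_j\ra$. This proves the required inequality and shows that $h$ is Lipschitz.

Finally, (i) holds for $r=0$ and for $r<\rho$, and fails for $r>\rho$. Condition (ii) passes to $r=\rho$ by continuity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:critical}]
Every simple cycle has $\sum m_e(0)>0$, since otherwise moving a little mass along it would give a second optimal plan. There are finitely many such cycles, so $\rho>0$ by continuity. As $\nu$ is not a translate of $\mu$, there are $i,j$ with $y_i-x_i\ne y_j-x_j$. Then $z\mapsto c_{ij}(z,z)$ is affine and nonconstant. Hence $m_{ij}(r)+m_{ji}(r)\to-\infty$, and $\rho<\infty$.

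By finiteness, one fixed cycle has a negative sum along a sequence $r\downarrow\rho$. This cycle is critical. If it had no active end, each of its pairs $(p_{e^-},p_{e^+})$ would be a global minimizer of the convex function $c_e$. Its sum would then be zero for all $r\ge\rho$, a contradiction.

Let $d(l,j)$ be the length of a shortest path from $l$ to $j$ for the edge lengths $m_e(\rho)$, with $d(l,l)=0$. There are no negative cycles, so $d(l,i)+m_{ij}(\rho)-d(l,j)\ge0$. With $h_j=\frac1k\sum_ld(l,j)$, the slack $s_{ij}$ is the average of these quantities over $l$. If it vanishes, the term $l=j$ shows that $(i,j)$ lies on a critical cycle. Conversely, the slacks along a critical cycle sum to zero, so each of them vanishes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:V}]
Condition (b) gives $\int(t_a)_+d\theta_a\le w_a$ at active ends, so $V<\infty$. For positivity, take a critical cycle with an active end and put mass $b$ on each of its edges. At active ends let $t_a$ be uniform on $[T,T+1]$ and let $u_a\sim\sN_{p_a^\perp}$, independently. At inactive ends let $t_a=0$ and $u_a=0$. For $T$ large, $F/b$ is positive. For $b$ small, the family is admissible. Thus $V>0$.

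Suppose now that sites are singletons. Once the masses $M_e$ are fixed, the edges can be optimized separately. Let $M_e>0$, and let $a$ be an active end of $e$. By (b), under $\theta_e/M_e$ the variable $u_a$ has a density $f$ with respect to $\sN_{p_a^\perp}$. Also by (b), the conditional density of $t_a$ given $u_a$ is at most $\ee^{-(t-T(u_a))}$, where $T(u)=\log\big(w_a/(M_ef(u))\big)$. So, conditionally, $t_a$ is stochastically dominated by $T(u_a)$ plus a standard exponential variable. Writing $\KL$ for relative entropy, we get
\[
\EE\,t_a\le1+\log(w_a/M_e)-\KL\big(\mathrm{law}(u_a)\,\|\,\sN_{p_a^\perp}\big).
\]
Taking $t_a$ to be $T(u_a)$ plus an independent standard exponential respects (b) and gives equality. This proves~\eqref{eq:Vfinite} with
\[
\kappa_e=\inf\Big\{\sum_{a=e^\pm\text{ active}}\lambda_a\KL\big(\mathrm{law}(u_a)\,\|\,\sN_{p_a^\perp}\big)+\tfrac12\EE\|u_{e^-}-u_{e^+}\|^2\Big\},
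\]
the infimum being over random pairs in $K_{e^-}\times K_{e^+}$.

If no end is active, or if one of the cones is $\RR^d$, this infimum is zero. If $a$ is active and the other cone is a half-space with outer unit normal $n$, the best partner of $u_a$ is its projection, at cost $\frac12\la u_a,n\ra_+^2$. The Gibbs variational principle gives $\kappa_e=-\lambda_a\log\EE\exp(-\xi_+^2/2\lambda_a)$ with $\xi\sim\sN(0,\sin^2\phi)$, which is the stated value.

Let both ends be active. If the two hyperplanes coincide, then $\kappa_e=0$, as the formula asserts. Otherwise let $H$ be their intersection. Choose unit vectors $n_\pm\in p_{e^\pm}^\perp\cap H^\perp$ with $\la n_-,n_+\ra=|\cos\phi|$, and set $v_\pm^2=\EE\la u_{e^\pm},n_\pm\ra^2$. Projection decreases relative entropy, and a centered Gaussian maximizes entropy for a given second moment. The two relative entropies are therefore at least $\frac12(v_\pm^2-1-2\log v_\pm)$. Projecting onto $H^\perp$ and applying Cauchy--Schwarz gives
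\[
\EE\|u_{e^-}-u_{e^+}\|^2\ge v_-^2+v_+^2-2|\cos\phi|\,v_-v_+ .
\]
All these bounds are attained by $u_{e^\pm}=G_H+v_\pm\xi n_\pm$, where $G_H$ and $\xi$ are independent standard Gaussians on $H$ and $\RR$.

If there is only one critical cycle, its sites are singletons and its circulations are constants $M$. The objective in~\eqref{eq:Vfinite} becomes $M(\Lambda+\beta-\Lambda\log M)$ with $\beta=\sum_a\lambda_a\log w_a-\sum_e\kappa_e$. Its maximum is $\Lambda\ee^{\beta/\Lambda}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
The pair $(x_I+Z,y_J+Z')$ couples $\mu*\sN_\sigma$ and $\nu*\sN_\sigma$. Every coupling of these measures arises in this way: sample $(I,Z)$ from its conditional law given $x_I+Z$, and $(J,Z')$ from its conditional law given $y_J+Z'$. Now take expectations in~\eqref{eq:identity}. The terms on the right other than $c_{IJ}$ cancel, because $(I,Z)$ and $(J,Z')$ have the same law.
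\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:balance}]
Decompose $M=\sum_Cb_C\mathbf 1_C$ into simple cycles with $b_C>0$. Set $b''_C=b_C\min_{e\in C}M'_e/M_e$ and $M''=\sum_Cb''_C\mathbf 1_C$. Then $M''\le M'$, and
\[
\sum_C(b_C-b''_C)\le\sum_Cb_C\sum_{e\in C}\Big(1-\frac{M'_e}{M_e}\Big)=\sum_e(M_e-M'_e).
\]
Each cycle has at most $k$ edges, which gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
We bound the cost by a negative Sobolev norm, as in~\cite{Pey18}, and gain the logarithm from hypercontractivity, as in the proof of Talagrand's $L^1$--$L^2$ inequality in~\cite{CL12}.

By scaling, assume $\sigma=1$. Let $P_t$ be the Ornstein--Uhlenbeck semigroup and $\mathcal L$ its generator, and take all norms with respect to $\sN_1$. We use two standard facts~\cite{BGL14}: the spectral gap $\|P_tg\|_2\le\ee^{-t}\|g\|_2$ for centered $g$, and Nelson's inequality $\|P_tg\|_2\le\|g\|_{1+\ee^{-2t}}$.

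Put $g=g^--g^+$, which is centered, and $\psi=\int_0^\infty P_tg\,dt$, so that $-\mathcal L\psi=g$. For $s\in[0,1]$, the densities $q_s=1-(1-s)g^--sg^+$ are at least $\eta$. The measures $q_s\sN_1$ solve the continuity equation with velocity $\nabla\psi/q_s$. The optimal quadratic cost between the endpoints of such a curve is at most its kinetic energy~\cite[Theorem~8.3.1]{AGS08}, and this energy is
\[
\int_0^1\!\!\int\frac{\|\nabla\psi\|^2}{q_s}\,d\sN_1\,ds\le\frac1\eta\int g\psi\,d\sN_1=\frac2\eta\int_0^\infty\|P_tg\|_2^2\,dt .
\]
Since $0\le g^\pm\le1$, we have $\|g\|_p\le2b^{1/p}$ for $p\ge1$. For $t\le1$, Nelson's inequality gives $\|P_tg\|_2^2\le4b^{1+\tanh t}\le4b^{1+t/2}$. For $t\ge1$, the spectral gap then gives $\|P_tg\|_2^2\le4b^{3/2}\ee^{-2(t-1)}$. Using $\sqrt b\log(1/b)\le1$, we conclude that
\[
\int_0^\infty\|P_tg\|_2^2\,dt\le\frac{8b}{\log(1/b)}+2b^{3/2}\le\frac{10b}{\log(1/b)}.\qedhere
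\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Let $r\le\rho$ be finite, and take $h$ from Proposition~\ref{prop:equiv}. The projection $z\mapsto\bar z$ onto the ball of radius $r$ is $1$-Lipschitz. Comparing $c_{ij}(z,z')$ with $c_{ij}(\bar z,\bar z')\ge m_{ij}(r)$ therefore gives
\[
c_{ij}(z,z')+h_i-h_j\ge-\|y_i-y_j\|\,(\|z\|-r)_+-\|x_i-x_j\|\,(\|z'\|-r)_+ .
\]
By Lemma~\ref{lem:reduce}, with $Z\sim\sN_\sigma$,
\[
\Delta(\sigma)\le2D\,\EE(\|Z\|-r)_+\le\ee^{-(r^2-o(1))/2\sigma^2}.
\]
Hence $\liminf(-2\sigma^2\log\Delta)\ge\rho^2$.

For the reverse inequality we reroute mass along a violated cycle, following the proof of \cite[Theorem~3.3]{DN22}. Let $r>\rho$. There is a cyclic sequence $(i_l,z_l)_{l=1}^n$ with $\|z_l\|<r$ and $\sum_lc_{i_li_{l+1}}(z_l,z_{l+1})<0$. By continuity, there are $\eta>0$ and product neighborhoods $O_l\subset\Gamma\times B(0,r)$ of its points such that the sum is at most $-\eta$ on $O_1\times\dots\times O_n$.

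Let $P=\pi\otimes\sN_\sigma$, let $P^{(l)}$ be $P$ conditioned on $O_l$, and let $b=\frac1n\min_lP(O_l)$. Since $\Gamma$ is the support of $\pi$, we have $b\ge c\,\sigma^{-d}\ee^{-r^2/2\sigma^2}$ for a constant $c>0$. Couple the nonnegative measure $P-b\sum_lP^{(l)}$ with itself by the identity, and add $b\sum_lP^{(l)}\otimes P^{(l+1)}$. The result is a coupling of $P$ with itself whose expected $c$-cost is at most $-b\eta$. Lemma~\ref{lem:reduce} gives $\Delta(\sigma)\ge2b\eta$, so $\limsup(-2\sigma^2\log\Delta)\le r^2$. Let $r\downarrow\rho$.
\end{proof}

\end{document}
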